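# Edwards–Wilkinson Universality in Conservative Growth Equations Beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study conservative growth equations with non-conserved white noise that contain both $\nabla\cdot(\nabla h)^{2n+1}$ and $\nabla^2(\nabla h)^{2n}$. First-order perturbation theory predicts that the odd nonlinearity generates a surface tension. For a lattice regularization we prove, at fixed coupling, for every $n$ and in every dimension, that the long-wavelength modes converge in mean square to those of an Edwards–Wilkinson equation driven by the same noise. In one and two dimensions the same holds for the height at a point, which determines the width with its amplitude. Neither detailed balance nor monotonicity is assumed. The even term and other polynomial currents must satisfy a bound that holds for all values of their coefficients when the noise is strong. We also determine the dimensions in which the first-order formula for the surface tension is asymptotically correct.

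---

A film grown from the vapor roughens as it thickens. The width $W(L,t)$ of its surface, on a $d$-dimensional substrate of side $L$, is usually described by a roughness exponent $\alpha$ and a dynamic exponent $z$ [1]. The simplest model is the equation of Edwards and Wilkinson (EW) [2],

$$\partial_t h_{\rm EW}=\nabla\cdot(\sigma\nabla h_{\rm EW})+\eta,\qquad \mathbb E\,\eta(x,t)\eta(x',t')=2D\,\delta_{xx'}\delta(t-t').\tag{1}$$

It has $z=2$ and $\alpha=(2-d)/2$. On a lattice its squared width is of order $\omega(\min(t,L^2))$, where $\omega(t)=t^{1/2}$, $\log t$ and $1$ for $d=1$, $d=2$ and $d\ge3$ respectively.

When surface relaxation conserves mass, the Kardar–Parisi–Zhang term $(\nabla h)^2$ [3] is excluded. Villain, and Lai and Das Sarma (LDS) [4], were thus led to equations such as

$$\partial_t h=\nu_2\nabla^2h-\nu_4\nabla^4h+\lambda_{22}\nabla^2(\nabla h)^2+\lambda_{13}\nabla\cdot(\nabla h)^3+\eta .\tag{2}$$

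Simulations and a one-loop calculation [5] indicated that the cubic term gives EW scaling even when $\nu_2=0$. Kshirsagar and Ghaisas [6] extended the calculation to higher powers. They found that, at first order in the couplings, odd nonlinearities generate the EW term and even ones generate the $\lambda_{22}$ term. Low orders need not decide such questions: the one-loop LDS exponents, for instance, are corrected at two loops [7].

The closest rigorous work mostly concerns reversible dynamics. For uniformly convex potentials the hydrodynamic limit and the Gaussian fluctuation limit are known [8], and there are quantitative versions of the former [9]. Dario [10] obtained fluctuation bounds and the hydrodynamic limit for degenerate convex potentials. Static Gaussian limits are known for several non-convex classes; see Buchholz, Cotar and Schweiger [11] and the references there. Without reversibility, Cardaliaguet, Dirr and Souganidis [12] proved a deterministic scaling limit for strongly monotone Lipschitz currents. None of these results covers Eq. (2). Its stationary measure is unknown, and its linearization is degenerate at small slopes, unbounded at large slopes and in general not monotone.

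In this letter we prove the EW fluctuation limit for the family

$$\partial_t h=-\nu(-\nabla^2)^{m+1}h+\lambda_1\nabla\cdot(\nabla h)^{2n+1}+\lambda_2\nabla^2(\nabla h)^{2n}+\nabla\cdot K+\eta ,\tag{3}$$

with integers $m,n\ge1$, $\nu\ge0$ and $\lambda_1,D>0$. The equation of Ref. [6] is the case $m=n$, $K=0$, up to the normalization of the couplings. Equation (2) is the case $m=n=1$, $K=\nu_2\nabla h$.

Equation (3) needs a short-distance cutoff, and we use the following one. The heights are $L$-periodic on $\mathbb Z^d$, with $L\ge2$. The slope $u=\nabla h$ lives on the positively oriented edges $e$, which we identify with their midpoints, and $\Delta$ is the lattice Laplacian. Fix any $\xi>0$ and let $\rho(y)\propto e^{-|y|/\xi}$, normalized by $\sum_x\rho(x-e)=1$. We write $\rho F$ for convolution with $\rho$, which takes edge fields to site fields and conversely. The regularized versions of $(\nabla h)^2$ and $(\nabla h)^{2n}$ are

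$$Q=\rho(u^2),\qquad M=\rho(Q^n),$$

and Eq. (3) means

$$\partial_th=\nabla\cdot J(u)+\eta,\qquad J(u)=\nu(-\Delta)^mu+\lambda_1Mu+\lambda_2\nabla Q^n+K(u).\tag{4}$$

Here $K(u)(e)$ is any translation-covariant polynomial of degree at most $2n+1$ in the slopes within distance $r_0$ of $e$. Let $K_j$ be the largest modulus of its coefficients of degree $j$. Define a slope scale $a>0$ by $\nu a^2+\lambda_1a^{2n+2}=D$. Our only assumption on the couplings is

$$|\lambda_2|\le\varepsilon\lambda_1a\Big(1+\frac{\nu}{\lambda_1a^{2n}}\Big)^{1/(2nm)},\qquad K_j\le\varepsilon\lambda_1a^{2n+1-j}\quad(j\ge1),\tag{5}$$

where $\varepsilon>0$ is a small constant depending only on $d,m,n,\xi,r_0$. Condition (5) holds in each of the following cases:

- $\lambda_2=0$ and $K=0$, for all $\nu,\lambda_1,D$.
- Arbitrary fixed couplings with $\deg K\le2n$, once $D$ is large enough. A negative bare surface tension is allowed.
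- $K=0$ and $\lambda_1$ small, with $\nu>0$, $D$ and $\lambda_2/\lambda_1$ fixed. This is the perturbative regime.

We start $h$ and $h_{\rm EW}$ flat at $t=0$ and drive them with the same noise. Put $\hat h(k)=L^{-d/2}\sum_xe^{-ik\cdot x}h(x)$, the sum running over one period, and $W^2=L^{-d}\sum_{k\ne0}\mathbb E|\hat h(k)|^2$.

**Theorem 1.** *Assume (5). There is a matrix $\sigma$, scalar if $K=0$, with $p\cdot\sigma p\ge c\lambda_1a^{2n}|p|^2$, for which the following hold.*

*(i) In every dimension and for every $T$,*
$$\lim_{t\to\infty}\ \sup_L\ \sup_{|k|^2t\le T}\ t^{-1}\,\mathbb E|\hat h(k,t)-\hat h_{\rm EW}(k,t)|^2=0 .$$

*(ii) In every dimension, $W^2(L,t)\le C\,\omega(\min(t,L^2))$ for $t\ge2$.*

*(iii) For $d=1,2$, $\ \mathbb E|h(x,t)-h_{\rm EW}(x,t)|^2=o(W_{\rm EW}^2(L,t))$ as $\min(t,L^2)\to\infty$.*

In (i) the variance of $\hat h_{\rm EW}$ is of order $t$. The large-scale fluctuations are therefore Gaussian, and $D$ is not renormalized. For $K=0$, part (iii) gives

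$$W^2\sim\begin{cases}D\sqrt{2t/\pi\sigma}, & d=1,\ 1\ll t\ll L^2,\\ DL/12\sigma, & d=1,\ 1\ll L^2\ll t,\\ (D/4\pi\sigma)\log\min(t,L^2), & d=2.\end{cases}$$

The second theorem compares $\sigma$ with perturbation theory. For $d>2m$, let $U_0$ be the stationary Gaussian slope field of the linear part of (4) on $\mathbb Z^d$. Define
$$H=\partial_{p_1}\mathbb E\big[(Mu)(e)\big]_{u=U_0+p}\Big|_{p=0},$$
with $e$ along the first axis. By Wick's theorem, $H$ is the $n$-loop Hartree diagram considered in Refs. [5,6], evaluated with our cutoff.

**Theorem 2.** *Let $K=0$, fix $\nu,D>0$, and let $\lambda_1\to0$ with $\lambda_2=O(\lambda_1)$. Then $\sigma/\lambda_1\to H$ if $d>2m$, and $\sigma/\lambda_1\to\infty$ if $d\le2m$.*

On one- and two-dimensional substrates, then, the class predicted in Ref. [6] is correct, but the large-scale surface tension is not of first order in $\lambda_1$.

The proofs express fluctuations through the response to a force that depends only on the past, and then homogenize this response. Studying the linearized equation goes back to Ref. [8], and differentiation with respect to the noise is used in Ref. [9]. Compensating for a degenerate coefficient by a time average is an idea of Mourrat and Otto and of Biskup and Rodriguez [13], applied to interfaces in Ref. [10]. We also use Nash's method, two-scale convergence in the mean, and a stationary form of the div–curl lemma [14]. The main new step is Lemma 2, a coercivity estimate that needs no information about the stationary measure.

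We rescale $h$ by $a$ and time by $a^2/D$, and write $\lambda$ for the new $\lambda_1$. Then

$$D=1,\qquad\nu+\lambda=1,\qquad|\lambda_2|\le\varepsilon\lambda^{1-1/(2nm)},\qquad K_j\le\varepsilon\lambda .$$

Thus $\eta=\sqrt2\,\dot b$ for independent Brownian motions $b_x$, whose increments generate a filtration $\mathcal F_t$. The bracket $\langle F\rangle$ denotes $L^{-d}$ times the sum of $F$ over the sites or edges of one period, and $\|F\|^2=\langle|F|^2\rangle$. Until the end of Lemma 2, the constants $c,C$ depend only on $d,m,n,\xi,r_0$.

The form of $\rho$ has two consequences that we use repeatedly. The values of $M$ on nearby edges are comparable, and

$$u(e)^{2n}\le CQ(x)^n\le C'M(e)\qquad\text{for }x\text{ near }e.\tag{6}$$

Let $A=J'(u)$ and $\mu=1+\lambda M$. For an edge field $v$ put

$$\mathcal E(v)=\nu\langle v(-\Delta)^mv\rangle+\lambda\langle Mv^2\rangle,\qquad N(v)=\mathcal E(v)+\lambda\|v\|^2 .$$

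We claim that

$$\langle vAv\rangle\ge\mathcal E-C\varepsilon N,\qquad\langle(Av)^2/\mu\rangle\le C(\mathcal E+\varepsilon N),\qquad|Av|\le C\mu\sup|v|.\tag{7}$$

The linear term of $J$ clearly contributes as claimed.

Consider next the odd nonlinearity. Put $V=\rho(v^2)$, so that $\langle Q^nV\rangle=\langle Mv^2\rangle$. The variation of $Q^n$ is $S=2nQ^{n-1}\rho(uv)$, and that of $Mu$ is $Bv=Mv+u\,\rho S$. The operator $B$ is symmetric, and
$$\langle vBv\rangle=\langle Mv^2\rangle+2n\langle Q^{n-1}(\rho(uv))^2\rangle\ge\langle Mv^2\rangle .$$
The Cauchy–Schwarz and Jensen inequalities, with (6), give

$$S^2\le CQ^{2n-1}V,\qquad(u\,\rho S)^2\le Cu^2\rho(Q^{n-1})\,\rho(Q^nV)\le CM\rho(Q^nV).\tag{8}$$

Hence $\lambda B$ obeys the last two bounds in (7).

The even nonlinearity contributes $\lambda_2\nabla S$. Since $\lambda_2^2\le\lambda^{2-1/n}$, we have $\lambda_2^2S^2\le C(1+\lambda Q^n)\lambda Q^nV$, which again gives the last two bounds. For the first bound we use $|\nabla\cdot v|\le CV^{1/2}$ and
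$$\|\nabla\cdot v\|^2\le C\langle v(-\Delta)v\rangle\le C\lambda^{1/m-1}N .$$
The last step follows from $\lambda^{1-1/m}y\le\lambda+y^m\le C(\lambda+\nu y^m)$ for $0\le y\le4d$. Hölder's inequality now gives

$$|\lambda_2\langle S\,\nabla\cdot v\rangle|\le C|\lambda_2|\langle Q^nV\rangle^{1-1/(2n)}\|\nabla\cdot v\|^{1/n}\le C|\lambda_2|\lambda^{-1+1/(2nm)}N\le C\varepsilon N .$$

Finally, $K'(u)$ has finite range, and by (6) its entries are at most $C\varepsilon\lambda(1+M)$. This proves (7).

For small $\varepsilon$ we have $\langle vAv\rangle\ge\mathcal E/2-\lambda\|v\|^2$. The drift of (4) is therefore one-sided Lipschitz in $\ell^2$, uniformly in $L$. Solutions exist for all time. On bounded time intervals they are Lipschitz under Cameron–Martin shifts of the noise, also uniformly in $L$. Integrating the same inequality along the segment from $0$ to $u$ gives $\langle uJ(u)\rangle\ge c\lambda\langle Q^{n+1}\rangle-C$. Itô's formula then yields

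$$\lambda\int_s^t\mathbb E\langle Q^{n+1}\rangle\le C\,[\,t-s+W^2(L,s)\,].\tag{9}$$

We first show that the noise keeps $M$ from staying small, however steep the surrounding surface may be.

**Lemma 1.** *For any solution of (4), any edge $e$ and any time $s$, the integral $I=\int_s^{s+1}M(e,t)\,dt$ satisfies $\mathbb P(I\ge c\mid\mathcal F_s)\ge c$.*

*Proof.* Take $s=0$ and fix the initial surface. Let $h'$ solve (4) with the same data and an added unit force at one endpoint of $e$. Define $M'$ and $I'$ accordingly. The one-sided Lipschitz bound gives $\sup|h'-h|\le Ct$ for $t\le1$.

Since $M$ is convex in $u$, the last bound in (7) shows that the currents contribute at most $Ct\,(1+M(e)+M'(e))$ to $\partial_t(u'-u)(e)$. The force contributes $\pm1$. Hence
$$|(u'-u)(e,t)|\ge t-Ct\,(t+I+I').$$
If $I$ and $I'$ are both small, the right side is at least $t/2$ on a fixed interval $[0,t_0]$. Then (6) gives $I+I'\ge c\,t_0^{2n+1}$. So there is $c>0$ such that $\max(I,I')\ge c$ for every realization of the noise.

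The Cameron–Martin formula and the Cauchy–Schwarz inequality give $\mathbb P(I'\ge c)\le C\,\mathbb P(I\ge c)^{1/2}$. The two probabilities sum to at least one, and the lemma follows. ∎

Now consider the linearized equation with a constant tilt $p$ and a force $f$,

$$\partial_tw=\nabla\cdot(Av)+f,\qquad v=p+\nabla w .\tag{10}$$

Its energy identity is

$$\tfrac12\partial_t\|w\|^2+\langle vAv\rangle=\langle pAv\rangle+\langle wf\rangle,\qquad|\langle pAv\rangle|\le C|p|\langle\mu\rangle^{1/2}N^{1/2}.\tag{11}$$

The force and the initial value will always be adapted and square integrable, and $p\neq0$ will be used only with the flat initial surface. By (7), (9) and Gronwall's inequality, $\mathbb EN(v)$ is then locally integrable in time.

**Lemma 2.** *If $\varepsilon$ is small and $t\ge s+2$, then*
$$\int_s^t\mathbb EN(v)\le C\int_s^t\mathbb E\big[\langle vAv\rangle+\|f\|^2\big].$$

*Proof.* Put $\Theta=\mathbb E[\mathcal E+\varepsilon N+\|f\|^2]$ and $y=\lambda\mathbb E\|v\|^2$. Nearby values of $\mu$ are comparable, so (7) gives $\mathbb E\langle(\partial_tv)^2/\mu\rangle\le C\Theta$.

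Fix an edge and a time $r$. On the event $\int_r^{r+1}M\ge c$, choose $r'\le r+1$ with $\int_r^{r'}M=c$. Then $\int_r^{r'}\mu\le2$, so throughout $[r,r']$
$$|v-v(r)|^2\le2\int_r^{r+1}(\partial_tv)^2/\mu .$$
Integrating $v(r)^2\le2v^2+2|v-v(r)|^2$ against $M$ over $[r,r']$, we obtain on this event
$$v(r)^2\le C\int_r^{r+1}\big[Mv^2+(\partial_tv)^2/\mu\big].$$
The variable $v(r)$ is $\mathcal F_r$-measurable. Lemma 1 therefore implies

$$y(r)\le C\int_r^{r+1}\Theta .\tag{12}$$

Also $y'\le\mathbb E\langle\lambda^2\mu v^2+(\partial_tv)^2/\mu\rangle\le y+C\Theta$, so the right side of (12) bounds $y(r+1)$ as well. Thus $\int_s^t\mathbb EN\le C\int_s^t\Theta$. Insert $\mathcal E\le\langle vAv\rangle+C\varepsilon N$ and absorb the terms $\varepsilon N$. ∎

From here until the proof of Theorem 2, constants may depend on the couplings unless we say otherwise. They never depend on $L$ or on time.

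Lemma 2 has two immediate consequences. First, let $w$ be the difference of two solutions of (4) with the same noise after time $s$. Interpolate linearly between their values at $s$. The derivative in the interpolation parameter solves (10) with $p=f=0$. By (11), Lemma 2 and Jensen's inequality,

$$\mathbb E\|w_t\|^2+c\int_s^t\mathbb E\|\nabla w\|^2\le\mathbb E\|w_s\|^2\qquad(t\ge s+2).\tag{13}$$

For shorter intervals, Gronwall's inequality gives the same bound with a factor $C$ on the right.

Second, let $w^f$ solve (10) with $p=0$, $w_s=0$ and $\int_s^t\mathbb E\|f\|^2\le1$. Put $\tau=t-s$. Since $\int\mathbb E|\langle wf\rangle|\le(\tau\sup_r\mathbb E\|w_r\|^2)^{1/2}$, the same reasoning gives

$$\sup_{s\le r\le t}\mathbb E\|w^f_r\|^2+\int_s^t\mathbb EN(\nabla w^f)\le C\tau .\tag{14}$$

These responses determine the fluctuations. For a Malliavin differentiable $X$ and an adapted square integrable $f$, the duality formula states that $\mathbb E[X\sum_x\int f_x\,db_x]$ is the expected derivative of $X$ in the direction $\dot b=f$ [15]. Combined with the martingale representation theorem, it gives

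$$\operatorname{Var}_s\hat h(k,t):=\mathbb E\big|\hat h(k,t)-\mathbb E[\hat h(k,t)|\mathcal F_s]\big|^2=2\sup_f\big|\mathbb E\langle e^{-ik\cdot x}w^f_t\rangle\big|^2\le C\tau .\tag{15}$$

The supremum is over complex adapted $f$ normalized as above. Our estimates apply to its real and imaginary parts separately.

We can now prove Theorem 1(ii). For each $\ell=1,2,4,\dots$ less than $t$, put $s=\max(t-2\ell,0)$. Let $h'$ be the solution obtained by resampling the noise on $[s,t-\ell]$, and let $w^\ell$ be $h-h'$ minus its spatial mean. We have
$$\mathbb E[h_t|\mathcal F_{t-\ell}]-\mathbb E[h_t|\mathcal F_s]=\mathbb E[h_t-h'_t|\mathcal F_{t-\ell}].$$
Orthogonality of martingale increments therefore gives

$$W^2(L,t)\le C+\sum_\ell\mathbb E\|w^\ell_t\|^2 .\tag{16}$$

Fix $\ell$ and drop the superscript. For $r\in[t-\ell,t]$, Eq. (15) gives $\mathbb E|\hat w(k,r)|^2\le C\ell$. There are at most $C(L\kappa)^d$ nonzero modes with $|k|\le\kappa$, so $\mathbb E\|w_r\|^2\le C\ell\kappa^d+C\kappa^{-2}\mathbb E\|\nabla w_r\|^2$. Optimizing in $\kappa$,

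$$\mathbb E\|w_r\|^2\le C\ell^{2/(d+2)}\big(\mathbb E\|\nabla w_r\|^2\big)^{d/(d+2)}.\tag{17}$$

By (13), $y(r)=\int_r^t\mathbb E\|\nabla w\|^2$ is at most $C\,\mathbb E\|w_r\|^2$. Hence $-y'\ge c\ell^{-2/d}y^{1+2/d}$, and

$$y(t-\ell/2)\le C\ell^{1-d/2}.\tag{18}$$

The Poincaré inequality also gives $-y'\ge cy/L^2$. So at some $r\in[t-\ell/4,t]$ we have $\mathbb E\|\nabla w_r\|^2\le C\ell^{-d/2}e^{-c\ell/L^2}$. By (17) and (13),

$$\mathbb E\|w^\ell_t\|^2\le C\ell^{1-d/2}e^{-c\ell/L^2}.\tag{19}$$

Summing in (16) proves (ii).

To identify $\sigma$ we need the local state of the surface at late times. Consider the noise on $\mathbb Z^d\times\mathbb R$, on which translations act ergodically. A *local observable* $Y$ is a bounded function of the noise in a bounded region. For large $L$ its translates $Y_{x,t}$ are also defined on the torus. We identify a random variable on this noise space with the stationary field of its translates, and regard edge fields as $\mathbb R^d$-valued site fields.

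Call a sequence $(L,s,\tau)$ *admissible* if $L,\tau\to\infty$ and $W^2(L,s)/\tau\to0$. Write
$$\mathbb A F=\tau^{-1}\int_s^{s+\tau}\mathbb E\langle F\rangle\,dt .$$

**Lemma 3.** *There is a stationary adapted field $U$ such that $\mathbb A|u-Y_{x,t}|^2\to\mathbb E|U-Y|^2$ along every admissible sequence, for every local $Y$.*

*Proof.* Let $u_L^r$ be the slope at the origin at time $0$ of a surface started flat at time $-r$. We drive it by the periodic extension of the noise in a centered box of side $L$.

We first let $L\to\infty$ with $r\le T$. The supremum of $|h(x,\cdot)|$ over the time interval has bounded mean, by (4) and (9). It is Lipschitz in the noise, so Gaussian concentration gives it Gaussian tails, uniformly in $L$.

Take two sizes larger than $4R$. With probability tending to one as $R\to\infty$, both surfaces satisfy $|h(x,\cdot)|\le\log(R+|x|)$ for all $x$. The kernel of $A$ decays exponentially, so on this event their difference $w$ obeys
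$$|\partial_tw(x)|\le C(\log R)^{2n}\sum_ye^{-2c|x-y|}|w(y)|\qquad(|x|\le R).$$
Gronwall's inequality bounds $\sup_xe^{-c|x|}|w(x)|$ by $Ce^{CT(\log R)^{2n}-cR}\log R$, which tends to zero. Thus $u_L^r$ converges in $L^2$, uniformly for $r\le T$.

Next, (13) and Theorem 1(ii) give
$$\int_0^\infty\mathbb E|u_L^{r+r'}-u_L^r|^2\,dr\le CW^2(L,r')\le C(1+r')^{1/2}.$$
The average of $\mathbb E|u_L^r-u_L^{r'}|^2$ over $r,r'\in[2^j,2^{j+2}]$ is therefore at most $C2^{-j/2}$. Let $U_{L,j}$ be the average of $u^r_L$ over $r\in[2^j,2^{j+1}]$. Summing a geometric series of $L^2$ norms gives
$$\tau^{-1}\int_0^\tau\mathbb E|u_L^r-U_{L,j}|^2dr\le C2^{-j/2}+C_j/\tau ,$$
and shows that $U=\lim_j\lim_LU_{L,j}$ exists in $L^2$. By translation invariance, this proves the lemma for a surface started flat at time $s$. By (13), the slope of that surface differs from $u$ by at most $CW^2(L,s)/\tau$ in $\mathbb A$-mean square. ∎

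We say that a field $g$ on the tori is *represented* by a stationary field $g^\infty$ if the same local observables approximate both arbitrarily well in probability, under $\mathbb A$ in the limit and under $\mathbb E$ respectively. By Lemma 3, $u$ is represented by $U$. The property is preserved by translations, continuous functions and uniform $L^1$ approximation. Using (9), we find that $Q$, $M$, $J$ and the integral $I$ of Lemma 1 are represented by their values at $U$. In particular,

$$\lambda\,\mathbb EQ(U)^{n+1}\le C,\qquad dU=\nabla\nabla\cdot J(U)\,dt+\sqrt2\,\nabla db,\tag{20}$$

with $C$ independent of the couplings. Lemma 1 also holds for $U$, with a smaller universal constant. To see this, pass to the limit in $\mathbb A[Y_{x,t}\min(1,I)]\ge c^2\,\mathbb EY$ for nonnegative $\mathcal F_0$-measurable local $Y$.

For stationary fields, $\langle\cdot\rangle$ will denote the expectation, summed over the $d$ directions in the case of an edge field. We write $\bar G\in\mathbb R^d$ for the mean of an edge field $G$. The proof of (7) applies without change. The next lemma replaces an integration by parts for which we lack the usual moments.

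**Lemma 4.** *Let $G$ and $q$ be stationary edge fields, with $G$ curl-free and $\partial_tG=\nabla\nabla\cdot q$. If $G$, $q$ and $Gq$ are integrable, then $\langle Gq\rangle=\bar G\cdot\bar q$.*

*Proof.* Subtracting a constant, we may assume $\bar G=0$. Define $\phi$ by $\nabla\phi=G$, $\partial_t\phi=\nabla\cdot q$ and $\phi(0,0)=0$. Let $\chi_R$ be a smooth product probability weight supported on $|x|\le R$, $|t|\le R^2$, obtained by rescaling a fixed profile.

Smoothing $\phi$ in space on scale $r$ changes it by $O(r)$ in $L^1$, and leaves a time derivative of order $1/r$. Hence $\mathbb E|\phi-\phi*\chi_r|\le Cr$. By the mean ergodic theorem, both $\nabla(\phi*\chi_r)=G*\chi_r$ and $r\partial_t(\phi*\chi_r)$ tend to zero in $L^1$. Indeed, the latter averages $q$ against slowly varying weights of bounded total mass and zero sum. Taking $r=\delta R$, and then $\delta$ small, we get $\mathbb E|\phi|=o(R)$ uniformly on $|x|\le2R$, $|t|\le R^2$.

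Multiply $\partial_t\phi=\nabla\cdot q$ by $\chi_RR\tanh(\phi/R)$, sum and integrate by parts, and take expectations. There are three terms.

- The time term contains $R^2\partial_t\chi_R\log\cosh(\phi/R)$. It is bounded by a multiple of the average of $\mathbb E|\phi|/R$, so it tends to zero.
- The term containing $\nabla\chi_R$ is bounded by a multiple of the average of $\mathbb E|q\tanh(\phi/R)|$. It tends to zero because $q$ is stationary and integrable.
- The remaining term is the $\chi_R$-average of $\mathbb E[\vartheta Gq]$, where $\vartheta\in[0,1]$ is a difference quotient of $\tanh$. Since $\vartheta\to1$ in probability, uniformly, this term tends to $\langle Gq\rangle$.

Hence $\langle Gq\rangle=0$. ∎

Let $\mathcal G$ be the space of stationary, adapted, curl-free fields $G$ with $N(G)<\infty$ and $\partial_tG=\nabla\nabla\cdot(AG)$, where $A$ and $N$ are evaluated at $U$. The proof of (12) applies to such fields. By stationarity it gives $\lambda\|G\|^2\le C(\mathcal E+\varepsilon N)$. For small $\varepsilon$, Eq. (7) and Lemma 4 then give

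$$cN(G)\le\langle GAG\rangle=\bar G\cdot\overline{AG},\tag{21}$$

with $c$ independent of the couplings. In particular, an element of $\mathcal G$ is determined by its mean.

We next show that limits of solutions of (10) belong to $\mathcal G$. Take an admissible sequence and deterministic weights $\zeta(x,t)$ with $|\zeta|\le1$, whose variation over any fixed distance in space and time tends uniformly to zero. If $F$ is bounded in $L^\gamma(\mathbb A)$ for some $\gamma>1$, then along a subsequence there is $F^*\in L^\gamma$ with
$$\mathbb A[\zeta FY_{x,t}]\to\mathbb E[F^*Y]\qquad\text{for all local }Y.$$
This follows from Hölder's inequality and a diagonal argument. The limit commutes with translations, and hence with $\rho$. If $F$ is adapted then so is $F^*$, since $Y$ may be replaced by $\mathbb E[Y|\mathcal F_0]$.

There is also a product rule. If $g$ is represented by $g^\infty$, and both $F$ and $gF$ are bounded in $L^\gamma(\mathbb A)$, then $(gF)^*=g^\infty F^*$. For bounded $g$ this follows by approximation with local observables. In general, apply the bounded case to $\theta(g)$ and $g\theta(g)$, with $\theta$ continuous and compactly supported. This gives $\theta(g^\infty)[(gF)^*-g^\infty F^*]=0$ for every such $\theta$.

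Now let $v$ solve (10), with $\mathbb A[(1+M)v^2]$ bounded and $\mathbb Af^2\to0$. By (8), (9) and Hölder's inequality, the fields $uv$, $S$, $u\rho S$, $Mv$ and the monomials of $K'v$ are bounded in $L^\gamma(\mathbb A)$ for $\gamma=(2n+2)/(2n+1)$. Applying the product rule to each in turn gives
$$(Av)^*=A(U)v^*.$$
It also gives $M(U)^{1/2}v^*=(M^{1/2}v)^*\in L^2$. The curl-free condition and the time-integrated equation for $v$ pass to the limit, and the force drops out. Thus the real and imaginary parts of $v^*$ lie in $\mathcal G$.

Apply this first with $\zeta=1$, $s=0$, $f=0$, $w_0=0$ and a tilt $p$. Equations (9) and (11) and Lemma 2 supply the required bound on $v$. We obtain $G_p\in\mathcal G$ with mean $p$. It is unique, and therefore linear in $p$. Define

$$\sigma p=\overline{AG_p}.\tag{22}$$

Then $\overline{AG}=\sigma\bar G$ for every $G\in\mathcal G$. By (21), $p\cdot\sigma p\ge c\lambda|p|^2$, which is the bound of Theorem 1 in rescaled units. If $K=0$, cubic symmetry makes $\sigma$ a scalar.

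To prove Theorem 1(i) we show slightly more: whenever $\tau\to\infty$, $W^2(L,s)/\tau\to0$ and $|k|^2\tau\le T$,

$$\operatorname{Var}_s\big[\hat h-\hat h_{\rm EW}\big](k,s+\tau)=o(\tau).\tag{23}$$

The difference vanishes for $k=0$. For $k\ne0$ we have $k\to0$ and $L\to\infty$, so the sequence is admissible. Let $\Gamma(k)$ be the symbol of $-\nabla\cdot\sigma\nabla$, which satisfies $c|k|^2\le\operatorname{Re}\Gamma\le|\Gamma|\le C|k|^2$. Put $t=s+\tau$ and
$$\zeta(x,r)=e^{-ik\cdot x-\Gamma(k)(t-r)}.$$

The EW response to a force $f$ is $\int_s^t\mathbb E\langle\zeta f\rangle$. With $v=\nabla w^f$, Eq. (10) shows that the difference of the two responses is
$$\mathbb E\langle e^{-ik\cdot x}w_t^f\rangle-\int_s^t\mathbb E\langle\zeta f\rangle=\tau\sum_j(e^{-ik_j}-1)\,\mathbb A\big[\zeta\,(\sigma v-Av)_j\big].$$
For any sequence of normalized forces, (14) bounds $\mathbb A[(1+M)|v|^2]$, and $\mathbb A|f|^2\le1/\tau$. Every subsequential limit of $\mathbb A[\zeta(\sigma v-Av)]$ is therefore $\sigma\overline{v^*}-\overline{Av^*}=0$. The difference of responses is thus $o(\tau|k|)=o(\tau^{1/2})$, uniformly in $f$. The duality used in (15) gives (23), and $s=0$ gives (i).

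For (iii), let $d\le2$ and $\omega_*=\omega(\min(t,L^2))$. Let $\tilde w^\ell$ be the analogue of $w^\ell$ for Eq. (1). It also satisfies (19). As in (16),

$$\mathbb E|h(x,t)-h_{\rm EW}(x,t)|^2\le C+\sum_\ell\mathbb E\|w_t^\ell-\tilde w_t^\ell\|^2 .\tag{24}$$

By (19), the terms with $\ell\le\omega_*^{3/2}$ sum to $o(\omega_*)$. We show that each remaining term is $o(\ell^{1-d/2})$, uniformly in $\ell$.

Let $\Pi$ project onto the modes with $|k|^2\le R/\ell$. By (ii), Eq. (23) applies to the remaining terms. It gives, uniformly for $r\in[t-\ell/2,t]$,

$$\mathbb E\|\Pi(w_r-\tilde w_r)\|^2=o(\ell^{1-d/2}).\tag{25}$$

Fix $\delta<1/4$. By (18) there is $r\in[t-2\delta\ell,t-\delta\ell]$ with $\mathbb E\|(1-\Pi)w_r\|^2\le C\ell^{1-d/2}/(\delta R)$. The constant on the right of (13) is exactly one, so
$$\mathbb E\|(1-\Pi)w_t\|^2\le\mathbb E\|(1-\Pi)w_r\|^2+\mathbb E\|\Pi w_r\|^2-\mathbb E\|\Pi w_t\|^2 .$$

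By (25), we may replace $w$ by $\tilde w$ in the last two terms. After time $t-\ell/2$, the modes of $\tilde w$ have variance at most $C\ell e^{-c|k|^2\ell}$ and decay at rate $O(|k|^2)$. Those two terms therefore contribute at most $(C\delta+o(1))\ell^{1-d/2}$. The same variance bound gives $\mathbb E\|(1-\Pi)\tilde w_t\|^2\le C\ell^{1-d/2}/R$. Altogether,
$$\limsup\ \ell^{d/2-1}\,\mathbb E\|w_t-\tilde w_t\|^2\le C\big(\delta+1/(\delta R)\big).$$
Let $R\to\infty$ and then $\delta\to0$. Taking the geometric mean with (19) bounds each remaining term of (24) by $o(1)\,\ell^{1-d/2}e^{-c\ell/L^2}$. Their sum is $o(\omega_*)$, which completes the proof of Theorem 1.

We turn to Theorem 2. In rescaled units $\lambda\to0$ and $\lambda_2=O(\lambda)$, so (7) holds with $\varepsilon\to0$. Constants are now independent of $\lambda$. Since $H$ is homogeneous of degree $2n$ in $U_0$, it suffices to prove the theorem in these units.

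Fix a unit coordinate vector $p$ and put $G=G_p$. The linear and even parts of $AG$ are lattice differences and have mean zero. By (21), (22) and the symmetry of $B$,

$$cN(G)\le\sigma=\lambda\langle G\,B(U)p\rangle,\qquad|B(U)p|\le CM(U).\tag{26}$$

Let $d\le2m$. Solve (20) on $[0,T]$ by Duhamel's formula. This writes $U(e,T)$ as the sum of an $\mathcal F_0$-measurable term, an independent Gaussian, and a remainder. By the moment bound in (20), the remainder has $L^1$ norm at most $C_T\lambda^{1/(2n+2)}$. The variance of the Gaussian diverges with $T$, because $\int d^dk\,|k|^{-2m}$ diverges at the origin.

Letting $\lambda\to0$ and then $T\to\infty$, we conclude by stationarity that $|U(e)|\to\infty$ in probability. By (6), so does $M(U)$. But (26) gives
$$1\le\langle|G|\rangle^2\le\langle(1+M)G^2\rangle\,\langle(1+M)^{-1}\rangle\le C\frac\sigma\lambda\langle(1+M)^{-1}\rangle .$$
Hence $\sigma/\lambda\to\infty$.

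Now let $d>2m$. We use the following observation. Suppose that $F$ is a spatially ergodic $L^2$ field of fixed law, that $\|X\|$ is bounded, and that $\langle X(-\Delta)^mX\rangle\to0$. Then

$$\langle XF\rangle-\bar X\cdot\bar F\to0.\tag{27}$$

Indeed, the spectral measure of $X$ concentrates at $k=0$, where that of $F-\bar F$ has no atom. The law of $\nu^{1/2}U_0$ at a fixed time does not depend on $\lambda$, so (27) applies to the polynomials in $U_0$ below.

The field $X=U-U_0$ has mean zero and satisfies $\partial_tX=\nabla\nabla\cdot q$, where
$$q=J(U)-J(U_0)+\lambda F,\qquad F=M(U_0)U_0+(\lambda_2/\lambda)\nabla Q(U_0)^n .$$
By (20) and Lemma 4, $\langle Xq\rangle=0$. Integrate (7) along the segment from $U_0$ to $U$, using $\int_0^1M(U_0+\theta X)\,d\theta\ge cX^{2n}$. This gives
$$\lambda^{-1}\langle X(-\Delta)^mX\rangle+\langle X^{2n+2}\rangle\le C|\langle XF\rangle|+C\varepsilon\|X\|^2 .$$
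The left side is therefore bounded. By (27) the right side then tends to zero, so $U-U_0\to0$ in $L^{2n+2}$.

In particular $\langle M(U)\rangle$ is bounded. Equation (26) gives $N(G)\le C(\lambda\langle M\rangle N(G))^{1/2}$, so $N(G)\le C\lambda$. Consequently
$$\big|\langle G\,[B(U)-B(U_0)]p\rangle\big|^2\le C\Big\langle\frac{([B(U)-B(U_0)]p)^2}{1+M(U)}\Big\rangle\to0 .$$
Here the integrand tends to zero in probability and is bounded by the uniformly integrable quantity $C[M(U)+M(U_0)^2]$. Finally, (27) with $X=G$ gives $\langle G\,B(U_0)p\rangle-\langle p\,B(U_0)p\rangle\to0$. The last bracket is $H$, and Theorem 2 follows.

The surface tension (22) has a simple geometric meaning. With $f=0$ and $w_0=0$, the field $v$ in (10) is the change in slope caused by tilting the substrate. So $\sigma$ is the downhill current per unit tilt, the diagnostic proposed by Krug, Plischke and Siegert [16]. The even nonlinearity carries no mean current, and affects $\sigma$ only through the statistics of the slopes. The odd one acts as a local stiffness $\lambda_1M$. This stiffness vanishes on a flat surface, but by Lemma 1 the noise does not allow any patch to stay flat.

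Three limitations remain. The proof uses the exponential tails of the cutoff $\rho$, and we have not treated a strictly finite-range regularization. We make no claim outside condition (5). In particular, the pure LDS case $\lambda_1=0$, in which a tilt produces no mean current when $K=0$, is not covered.

---

[1] A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge University Press, 1995).

[2] S. F. Edwards and D. R. Wilkinson, Proc. R. Soc. London A **381**, 17 (1982).

[3] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[4] J. Villain, J. Phys. I (France) **1**, 19 (1991); Z.-W. Lai and S. Das Sarma, Phys. Rev. Lett. **66**, 2348 (1991).

[5] S. Das Sarma and R. Kotlyar, Phys. Rev. E **50**, R4275 (1994); J. M. Kim and S. Das Sarma, Phys. Rev. E **51**, 1889 (1995).

[6] A. K. Kshirsagar and S. V. Ghaisas, *Nonlinearities in conservative growth equations*, arXiv:cond-mat/9512171.

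[7] H. K. Janssen, Phys. Rev. Lett. **78**, 1082 (1997).

[8] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997); A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997); G. Giacomin, S. Olla and H. Spohn, Ann. Probab. **29**, 1138 (2001).

[9] S. Armstrong and P. Dario, arXiv:2203.14926.

[10] P. Dario, arXiv:2302.00547 and arXiv:2409.20405.

[11] S. Buchholz, C. Cotar and F. Schweiger, arXiv:2608.14526.

[12] P. Cardaliaguet, N. Dirr and P. E. Souganidis, arXiv:2004.03857.

[13] J.-C. Mourrat and F. Otto, J. Funct. Anal. **270**, 201 (2016); M. Biskup and P.-F. Rodriguez, J. Funct. Anal. **274**, 985 (2018).

[14] J. Nash, Amer. J. Math. **80**, 931 (1958); A. Bourgeat, A. Mikelić and S. Wright, J. Reine Angew. Math. **456**, 19 (1994); F. Murat, Ann. Scuola Norm. Sup. Pisa **5**, 489 (1978).

[15] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed. (Springer, 2006), Sec. 1.3.

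[16] J. Krug, M. Plischke and M. Siegert, Phys. Rev. Lett. **70**, 3271 (1993).
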